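\documentclass{scrartcl}

\KOMAoptions{headings=normal}
\usepackage[usenames, dvipsnames]{xcolor}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true, linkcolor=NavyBlue, citecolor=OliveGreen]{hyperref}

\theoremstyle{definition}
\newtheorem{sub}{}[section]
\newtheorem{defn}[sub]{Definition}
\newtheorem{Remark}[sub]{Remark}
\newtheorem{notation}[sub]{Notation}
\newtheorem{constr}[sub]{Construction}

\theoremstyle{plain}
\newtheorem{thm}[sub]{Theorem}
\newtheorem{lem}[sub]{Lemma}
\newtheorem{coro}[sub]{Corollary}
\newtheorem{prop}[sub]{Proposition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ar}{C^{\to}}

\title{A Short Construction of Covariant \& Contravariant Homotopy Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
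\begin{abstract}
By a theorem of Nguyen, extending work of Cisinski and Olschok, a functorial cylinder on a locally presentable category and a class of one-sided anodyne extensions determine a model structure. We prove this theorem directly from the small object argument, without Smith's recognition theorem or any of its variants. We show that the trivial cofibrations are the morphisms split by one explicit functorial factorization. An induction over the natural numbers then shows that they are generated by a set.
\end{abstract}

\tableofcontents

\end{titlepage}

\section{Introduction}

\begin{sub}
Suppose we are given a locally presentable category with a class of cofibrations, a functorial cylinder and a compatible class of anodyne extensions. Cisinski \cite{cis02}, \cite{cis06} constructs a model structure from such data when the cofibrations are the monomorphisms of a topos, and Olschok \cite{ols} treats more general cofibrations. Nguyen \cite[Theorems 2.17 and 2.18]{ngu} shows that it is enough for one of the two ends of the cylinder to be anodyne. Depending on the end, one obtains a Covariant or a Contravariant model structure.

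The main difficulty is that there are in general more trivial cofibrations than anodyne extensions, so that a generating set has to be found. Cisinski finds it by estimating the size of subobjects. Olschok applies Smith's theorem \cite[Theorem 1.7]{beke}, after showing that the weak equivalences form the full image of an accessible functor. Nguyen applies Simpson's variant of Smith's theorem \cite[Theorem 8.7.3]{sim}, and the general criteria of \cite{sta} and \cite{gmsv} also rest on Smith's theorem. Henry \cite{hen} first constructs a weak model structure and then saturates it, using existence theorems for left transfers and intersections of weak factorization systems.
\end{sub}

\begin{sub}
The purpose of this article is to prove Nguyen's theorems, Theorem \ref{right} and Theorem \ref{left} below, with none of these tools. We only assume the small object argument and the basic properties of presentable objects listed in \ref{kappa}. We do not need to know that the weak equivalences are accessible, nor to bound the size of a fibrant replacement.
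\end{sub}

\begin{sub}
The idea is that a single morphism can witness that $f\colon A\to B$ is a trivial cofibration. From the two given weak factorization systems we build a functorial factorization $A\to E_f\to B$, and we show in Proposition \ref{split} that $f$ is a trivial cofibration precisely when $E_f\to B$ has a section under $A$. Such a section restricts to arbitrarily large `small parts' of $f$: starting with any small part, we enlarge it to receive the values of the section, and repeat this countably often. This is Lemma \ref{chain}. The small trivial cofibrations are then a generating set by the retract argument.
\end{sub}

\begin{sub}
Several ingredients have earlier sources. The homotopies used in Section \ref{models} are those of Cisinski \cite[Section 2.4]{cis19}, in the one-sided form of \cite{ngu}; we have only shortened the arguments by deriving them from Lemma \ref{extension}. Pulling back a fibrant replacement, as in Construction \ref{factorization}, is a device of Bousfield and Friedlander \cite{bf}, and it is standard to describe a left class by sections of a functorial factorization, see for instance \cite{low}. The induction in Lemma \ref{chain} is a case of an argument for coalgebras due to Ulmer and to Ad\'amek and Porst \cite{ap}; see \cite{pos} for an account of Ulmer's work. Its use in the final proof follows Smith's use of solution sets \cite{beke}. The closest earlier result is Henry's saturation theorem \cite[Theorem 4.1]{hen}, which also gives the bound in Corollary \ref{bound}. Our contribution is to apply the induction to one explicit factorization, which makes the general existence theorems unnecessary.
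\end{sub}

\section{Covariant \& Contravariant model structures}\label{models}

\begin{sub}
For a class of morphisms $M$, we write $l(M)$ and $r(M)$ for the classes of morphisms with the left and the right lifting property against $M$. Throughout, $C$ is a locally presentable category and $(\mathcal L,\mathcal R)$ is a weak factorization system on $C$ with $\mathcal R=r(S)$ for a set $S$. We assume that $\emptyset\to X$ lies in $\mathcal L$ for every object $X$. We begin by recalling the definitions of \cite{ngu}.
\end{sub}

\begin{defn}
A \emph{functorial cylinder} is an endofunctor $X\mapsto I\otimes X$ of $C$ with natural morphisms $\partial_0,\partial_1\colon X\to I\otimes X$ and $\sigma\colon I\otimes X\to X$, such that $\sigma\partial_0=\sigma\partial_1=\id$ and $(\partial_0,\partial_1)\colon X\sqcup X\to I\otimes X$ lies in $\mathcal L$. For $i\colon K\to L$ and $e=0,1$, naturality gives morphisms
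\[
\partial I\boxtimes i\colon (I\otimes K)\sqcup_{K\sqcup K}(L\sqcup L)\to I\otimes L,
\qquad
\partial_e\boxtimes i\colon (I\otimes K)\sqcup_{K}L\to I\otimes L,
\]
where the second pushout is formed along $\partial_e$. The cylinder is \emph{exact} if it preserves small colimits and these morphisms lie in $\mathcal L$ whenever $i$ does.
\end{defn}

\begin{defn}
A \emph{right homotopical structure} consists of an exact cylinder and a class $An^r(I)=l(r(\Lambda))$, for some set $\Lambda\subseteq\mathcal L$, such that
\begin{itemize}
	\item $\partial_1\boxtimes i\in An^r(I)$ for all $i\in\mathcal L$,
	\item $\partial I\boxtimes j\in An^r(I)$ for all $j\in An^r(I)$.
\end{itemize}
The morphisms in $An^r(I)$ are the \emph{right $I$-anodyne extensions} and those in $r(\Lambda)$ are the \emph{right $I$-fibrations}. An object $W$ is \emph{right $I$-fibrant} if $W\to\ast$ is a right $I$-fibration. Replacing $\partial_1$ by $\partial_0$ defines \emph{left homotopical structures} and the corresponding left notions.
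\end{defn}

\begin{defn}
A \emph{homotopy} from $u\colon A\to X$ to $v\colon A\to X$ is a morphism $h\colon I\otimes A\to X$ whose ends $h_0:=h\partial_0$ and $h_1:=h\partial_1$ are $u$ and $v$. We write $u\sim v$ if there is one. We denote by $[A,X]_I$ the quotient of $\Hom(A,X)$ by the equivalence relation which $\sim$ generates, and by $[u]$ the class of $u$. Since the cylinder is functorial, composition descends to these classes.
\end{defn}

\begin{thm}\label{right}
Every right homotopical structure determines a unique model structure on $C$ such that
\begin{enumerate}
	\item the cofibrations are the morphisms in $\mathcal L$,
	\item the weak equivalences are the morphisms $f\colon A\to B$ for which
	\[
	f^\ast\colon [B,W]_I\to[A,W]_I
	\]
	is a bijection for every right $I$-fibrant $W$.
\end{enumerate}
This model structure is cofibrantly generated. Its fibrant objects are the right $I$-fibrant objects, and the fibrations between them are the right $I$-fibrations between them.
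\end{thm}

\begin{thm}\label{left}
The same holds for every left homotopical structure, with `left' in place of `right' throughout.
\end{thm}

\begin{sub}\label{conventions}
Interchanging $\partial_0$ and $\partial_1$ turns a left homotopical structure into a right one and does not change the sets $[A,X]_I$. Thus it suffices to prove Theorem \ref{right}. We fix a right homotopical structure and say \emph{anodyne} for right $I$-anodyne. Following \cite{hen}, a \emph{core fibration} is a right $I$-fibration whose codomain, and hence also whose domain, is right $I$-fibrant. Note that $\partial_1\colon A\to I\otimes A$ is anodyne: as $I\otimes\emptyset$ is initial, it is $\partial_1\boxtimes(\emptyset\to A)$.

Let $\mathcal W$ be the class of weak equivalences described in the theorem. It inherits three properties from the bijections: it is closed under retracts, it satisfies 2-out-of-3, and if $gf$ and $hg$ lie in $\mathcal W$, then so do $g$ and $f$. In the rest of this section we compare $\mathcal W$ with the two given weak factorization systems.
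\end{sub}

\begin{notation}
Let $p\colon X\to Y$ and $u,v\colon A\to X$ be morphisms. We write $u\sim_p v$ if there is a homotopy $h$ from $u$ to $v$ with $ph=pu\sigma$. This relation is reflexive and stable under precomposition. For $Y=\ast$ it is the relation $\sim$.
\end{notation}

\begin{lem}\label{extension}
Let $p\colon X\to Y$ be a right $I$-fibration.
\begin{enumerate}
	\item Let $j\colon K\to L$ be anodyne and let $u,v\colon L\to X$ satisfy $pu=pv$. If $uj\sim_p vj$, then $u\sim_p v$.
	\item Let $h,k\colon I\otimes A\to X$ satisfy $ph=pk$. If $h_1=k_1$, then $h_0\sim_p k_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $g$ be a homotopy witnessing $uj\sim_p vj$. The required homotopy is a lift in
\[
\begin{tikzcd}[column sep=large]
(I\otimes K)\sqcup_{K\sqcup K}(L\sqcup L) \rar{(g,u,v)} \dar[swap]{\partial I\boxtimes j} & X\dar{p}\\
I\otimes L \rar[swap]{pu\sigma}\urar[dashed] & Y.
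\end{tikzcd}
\]
For (2), we apply (1) to $j=\partial_1$ and obtain $h\sim_p k$. Now precompose with $\partial_0$.
\end{proof}

\begin{coro}\label{relation}
If $W$ is right $I$-fibrant, then $u,v\colon A\to W$ satisfy $[u]=[v]$ if and only if $u\sim v$.
\end{coro}

\begin{proof}
By Lemma \ref{extension}(2) for $W\to\ast$, the relations $u\sim w$ and $v\sim w$ imply $u\sim v$. A reflexive relation with this property is an equivalence relation.
\end{proof}

\begin{prop}\label{equivalences}
The class $\mathcal W$ contains the anodyne extensions and the class $\mathcal R$.
\end{prop}

\begin{proof}
Let $j\colon K\to L$ be anodyne and $W$ right $I$-fibrant. Then $j^\ast\colon[L,W]_I\to[K,W]_I$ is surjective by the lifting property, and injective by Corollary \ref{relation} and Lemma \ref{extension}(1).

Let $q\colon X\to Y$ lie in $\mathcal R$. Lifting against $\emptyset\to Y$ gives a section $s$. Lifting against $X\sqcup X\to I\otimes X$, with top morphism $(\id,sq)$ and bottom morphism $q\sigma$, gives $\id\sim sq$. Hence $s^\ast$ is inverse to $q^\ast$.
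\end{proof}

\begin{prop}\label{core}
A core fibration which lies in $\mathcal W$ lies in $\mathcal R$.
\end{prop}

\begin{proof}
Let $p\colon X\to Y$ be such a morphism. Since $p^\ast\colon[Y,X]_I\to[X,X]_I$ is surjective, there is $t\colon Y\to X$ with $[tp]=[\id_X]$. Since $p^\ast\colon[Y,Y]_I\to[X,Y]_I$ is injective and $[ptp]=[p]$, we have $[pt]=[\id_Y]$. By Corollary \ref{relation} there is a homotopy from $\id_Y$ to $pt$. As $\partial_1$ is anodyne, it lifts along $p$ to a homotopy ending at $t$. The other end is a section $s$ of $p$ with $[sp]=[tp]=[\id_X]$, so there is a homotopy $k$ from $\id_X$ to $sp$. The homotopies $k$ and $spk$ have the same composite with $p$ and both end at $sp$. Lemma \ref{extension}(2) therefore gives $\id_X\sim_p sp$.

Now let $i\colon K\to L$ lie in $\mathcal L$, and let $x\colon K\to X$ and $y\colon L\to Y$ satisfy $px=yi$. Then $x\sim_p spx=syi$, say by the homotopy $g$. We choose a lift in
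\[
\begin{tikzcd}[column sep=large]
(I\otimes K)\sqcup_{K}L \rar{(g,sy)} \dar[swap]{\partial_1\boxtimes i} & X\dar{p}\\
I\otimes L \rar[swap]{y\sigma}\urar[dashed]{h} & Y.
\end{tikzcd}
\]
Then $h_0i=x$ and $ph_0=y$, which shows that $p\in\mathcal R$.
\end{proof}

\section{Trivial cofibrations}\label{trivial}

\begin{sub}\label{kappa}
It remains to find a generating set for $\mathcal L\cap\mathcal W$; the cylinder will not appear again. Let $\Ar$ be the category of morphisms of $C$ and commutative squares. We use the following standard facts, for which see \cite[Chapter 1]{ar}. There is an \emph{uncountable} regular cardinal $\kappa$ such that $C$ is locally $\kappa$-presentable and the morphisms in $S$ and $\Lambda$ have $\kappa$-presentable domains and codomains. We fix such a $\kappa$ and call $\kappa$-presentable objects \emph{small}. Then $\kappa$-filtered colimits commute with finite limits in $C$, and $\Ar$ is locally $\kappa$-presentable. The small objects of $\Ar$ are the morphisms between small objects of $C$. They form a set up to isomorphism, and they are closed under countable colimits because $\kappa$ is uncountable.
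\end{sub}

\begin{sub}\label{soa}
Let $M$ be a set of small morphisms. The small object argument \cite[Proposition 1.3]{beke} factors every morphism functorially as a morphism in $l(r(M))$ followed by one in $r(M)$. We recall why this factorization preserves $\kappa$-filtered colimits in $\Ar$. It is the $\kappa$-fold iteration of the step which, given $f$, attaches to its domain one copy of $m$ for each $m\in M$ and each element of $\Hom_{\Ar}(m,f)$. The functors $\Hom_{\Ar}(m,-)$ preserve $\kappa$-filtered colimits, and all remaining operations are colimits.
\end{sub}

\begin{constr}\label{factorization}
Given $f\colon A\to B$, we apply \ref{soa} three times.
\begin{enumerate}
	\item Using $\Lambda$, factor $B\to\ast$. This gives an anodyne extension $b\colon B\to B'$ with $B'$ right $I$-fibrant.
	\item Using $\Lambda$, factor $bf$ as an anodyne extension $a\colon A\to A'$ followed by a core fibration $f'\colon A'\to B'$.
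	\item Using $S$, factor $(f,a)\colon A\to B\times_{B'}A'$ as a morphism $Hf\colon A\to E_f$ in $\mathcal L$ followed by a morphism in $\mathcal R$.
\end{enumerate}
We obtain a commutative diagram
\[
\begin{tikzcd}[row sep=large]
A \rar{Hf} \arrow[bend left=25]{rrr}{a} \arrow[swap]{drr}{f} & E_f \rar \drar{\rho_f} & B\times_{B'}A' \rar\dar & A'\dar{f'}\\
 & & B \rar[swap]{b} & B'
\end{tikzcd}
\]
in which $\rho_f$ is a morphism in $\mathcal R$ followed by a pullback of $f'$. Every step is functorial in $f$ and preserves $\kappa$-filtered colimits. Thus we have a functor $H\colon\Ar\to\Ar$ preserving $\kappa$-filtered colimits, and a natural transformation
\[
\varepsilon_f:=(\id_A,\rho_f)\colon Hf\to f.
\]
\end{constr}

\begin{defn}
We call $f$ \emph{split} if $\varepsilon_f$ has a section in $\Ar$. Explicitly, this means that there is $d\colon B\to E_f$ with $df=Hf$ and $\rho_fd=\id_B$.
\end{defn}

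\begin{prop}\label{split}
For a morphism $f\colon A\to B$ the following are equivalent.
\begin{enumerate}
	\item It lies in $\mathcal L\cap\mathcal W$.
	\item It lies in $\mathcal L$ and has the left lifting property against all core fibrations.
	\item It is split.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). By Proposition \ref{equivalences} and 2-out-of-3 we have $f'\in\mathcal W$, so $f'\in\mathcal R$ by Proposition \ref{core}. Hence under either (1) or (2), the morphism $f$ has the left lifting property against $f'$ and against $\mathcal R$, and therefore against $\rho_f$. A lift in the square $(Hf,\id_B)\colon f\to\rho_f$ shows that $f$ is split.

Conversely, let $f$ be split by $d$. Then $f$ is a retract of $Hf$ and so lies in $\mathcal L$. The composite $g\colon B\to A'$ of $d$ with $E_f\to A'$ satisfies
\[
gf=a,\qquad f'g=b.
\]
Since $a,b\in\mathcal W$, we get $f\in\mathcal W$ by \ref{conventions}, which proves (1). For (2), let $p\colon X\to Y$ be a core fibration and let $x\colon A\to X$ and $y\colon B\to Y$ satisfy $px=yf$. As $b$ is anodyne, $y=y'b$ for some $y'\colon B'\to Y$. As $a$ is anodyne and $px=y'f'a$, there is $z\colon A'\to X$ with $za=x$ and $pz=y'f'$. Then $zgf=x$ and $pzg=y$.
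\end{proof}

\begin{sub}
We next approximate split morphisms by small ones. The argument takes place in $\Ar$, and the only property of $H$ which it needs is that $H$ preserves $\kappa$-filtered colimits.
\end{sub}

\begin{lem}\label{chain}
Let $i$ be a small object and $f$ a split object of $\Ar$. Then every morphism $i\to f$ factors through a small split object.
\end{lem}

\begin{proof}
Let $\delta\colon f\to Hf$ be a section of $\varepsilon_f$. Write $f$ as a $\kappa$-directed colimit of small objects $f_\alpha$, so that $Hf$ is the colimit of the $Hf_\alpha$. Choose $\alpha_0$ such that $i\to f$ factors through $f_{\alpha_0}$. We construct indices $\alpha_0\leq\alpha_1\leq\cdots$ and morphisms $\delta_n\colon f_n\to Hf_{n+1}$, where $f_n:=f_{\alpha_n}$, such that
\begin{itemize}
	\item[(a)] $H(\iota_{n+1})\,\delta_n=\delta\iota_n$,
	\item[(b)] $\varepsilon\,\delta_n=\tau_n$,
	\item[(c)] $\delta_n\tau_{n-1}=H(\tau_n)\,\delta_{n-1}$ if $n>0$.
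\end{itemize}
Here $\iota_n\colon f_n\to f$ and $\tau_n\colon f_n\to f_{n+1}$ are the canonical morphisms.

Suppose that $\alpha_n$ and, if $n>0$, also $\delta_{n-1}$ have been chosen. Since $f_n$ is small, we can find $\alpha_{n+1}\geq\alpha_n$ and $\delta_n$ satisfying (a). Both sides of (b) become $\iota_n$ after composition with $\iota_{n+1}$. Both sides of (c) become $\delta\iota_{n-1}$ after composition with $H(\iota_{n+1})$. The domains $f_n$ and $f_{n-1}$ are small, so (b) and (c) hold once we increase $\alpha_{n+1}$ and compose $\delta_n$ with the corresponding transition morphism. This does not affect (a).

Let $j$ be the colimit of the sequence $(f_n)$, with canonical morphisms $\mu_n\colon f_n\to j$. It is small, and $i\to f$ factors through it. By (c), the morphisms $H(\mu_{n+1})\,\delta_n\colon f_n\to Hj$ are compatible and induce a morphism $j\to Hj$. By (b) we have $\varepsilon_jH(\mu_{n+1})\,\delta_n=\mu_{n+1}\tau_n=\mu_n$, so this morphism is a section of $\varepsilon_j$.
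\end{proof}

\begin{proof}[Proof of Theorem \ref{right}]
Let $J$ be a set of representatives for the isomorphism classes of small morphisms in $\mathcal L\cap\mathcal W$, and define the fibrations to be the class $r(J)$. Since $J\subseteq\mathcal L\cap\mathcal W$, Proposition \ref{split} shows that $r(J)$ contains $\mathcal R$ and the core fibrations, and consequently that $l(r(J))\subseteq\mathcal L\cap\mathcal W$.

We first show that $r(J)\cap\mathcal W=\mathcal R$. One inclusion follows from Proposition \ref{equivalences}. For the other, let $p\in r(J)\cap\mathcal W$ and write $p=qf$ with $f\in\mathcal L$ and $q\in\mathcal R$. Then $f\in\mathcal W$ by 2-out-of-3, so $f$ is split. Consider a square $(x,y)\colon i\to p$ with $i\in S$. Lifting $i$ against $q$ gives $y'$ with $y'i=fx$ and $qy'=y$, so the square factors as
\[
i\xrightarrow{(x,y')} f\xrightarrow{(\id,q)} p.
\]
By Lemma \ref{chain} and Proposition \ref{split}, it factors further through some $j\in J$. The square $j\to p$ has a lift, and hence so does $i\to p$. Thus $p\in r(S)=\mathcal R$.

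Next we show that $l(r(J))=\mathcal L\cap\mathcal W$. Given $f\in\mathcal L\cap\mathcal W$, write $f=pj$ with $j\in l(r(J))$ and $p\in r(J)$. By 2-out-of-3 we have $p\in r(J)\cap\mathcal W=\mathcal R$. So $f$ has the left lifting property against $p$ and is therefore a retract of $j$.

We have shown that $(\mathcal L,\,r(J)\cap\mathcal W)$ and $(\mathcal L\cap\mathcal W,\,r(J))$ are the weak factorization systems generated by $S$ and $J$. Together with \ref{conventions}, this gives a cofibrantly generated model structure. It is unique because the cofibrations and weak equivalences determine the fibrations. Finally, anodyne extensions lie in $\mathcal L\cap\mathcal W$, so every fibration is a right $I$-fibration, and we have seen that every core fibration is a fibration. This identifies the fibrant objects and the fibrations between them.
\end{proof}

\begin{coro}\label{bound}
For every $\kappa$ as in \ref{kappa}, the trivial cofibrations are generated by the trivial cofibrations between $\kappa$-presentable objects. \qed
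\end{coro}

\begin{Remark}
Exactness of the cylinder was used only in \ref{conventions}, to know that $I\otimes\emptyset$ is initial. Theorems \ref{right} and \ref{left} therefore remain true for any functorial cylinder preserving the initial object, provided the axioms for anodyne extensions hold. The cylinder need not have a right adjoint or be accessible.
\end{Remark}

\section{Examples}

\begin{sub}
We indicate what the generating set $J$ is for the two homotopical structures constructed in \cite[Section 4]{ngu}. In both cases one can take $\kappa=\aleph_1$, whatever the size of the base.
\end{sub}

\begin{sub}
Let $A$ be a simplicial set. The Contravariant model structure on $\mathbf{sSet}/A$ arises from the cylinder $\Delta^1\times(\cdot)$. Here $S$ consists of the boundary inclusions over $A$, and $\Lambda$ of the horn inclusions $\Lambda^n_k\to\Delta^n$ over $A$ with $0<k\leq n$. An object $X\to A$ is $\aleph_1$-presentable when $X$ has countably many simplices. By Corollary \ref{bound}, the fibrations are thus detected by the monomorphisms between countable simplicial sets over $A$ which are contravariant equivalences.
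\end{sub}

\begin{sub}
The Cartesian model structure on $\mathbf{sSet}^+/A^\sharp$ arises from the cylinder $(\Delta^1)^\sharp\times(\cdot)$. The generating cofibrations and anodyne extensions of \cite[Section 4.2]{ngu} all have countable underlying simplicial sets. Hence the fibrations are detected by the trivial cofibrations between countable marked simplicial sets over $A^\sharp$. The dual statements hold for the Covariant and coCartesian model structures.
\end{sub}

\end{document}
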